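\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tM}{\widetilde M}
\newcommand{\tX}{\widetilde X}
\newcommand{\osc}{{\rm osc}}
\newenvironment{pf}{\noindent{\bf Proof\,:}\ }{\hfill$\Box$\par\bigskip}

\begin{document}

\title{Partner orbits and action differences on closed surfaces:
Sieber-Richter pairs characterize Anosov and expansive metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In semi-classical physics, spectral fluctuations are traced back to pairs of periodic orbits
with almost equal actions. The simplest ones are the Sieber-Richter pairs. Huynh and Kunze
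proved that on a hyperbolic surface every closed geodesic with a self-crossing of small angle
$\phi$ has a shorter partner at distance $O(\phi)$. We determine all smooth metrics on closed
orientable surfaces of genus at least two for which this is true: they are exactly the metrics
with Anosov geodesic flow. The weaker statement with distance $o(1)$ holds exactly when the
geodesic flow is expansive. No assumption on curvature or conjugate points is made.
For every Anosov metric we also compute the action difference up to an error
of the optimal order $\phi^4$.
\end{abstract}

\section{Introduction}

Trace formulae turn the spectral form factor of a chaotic quantum system into a double sum over
classical periodic orbits, in which only pairs with nearly equal actions are expected to survive
as $\hbar\to0$. Sieber and Richter \cite{SR} found a systematic source of such pairs in reversible
systems. Suppose that a periodic orbit crosses itself in configuration space, and that the two
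stretches through the crossing point are antiparallel up to a small angle $\phi$. Running through
one of the two loops backwards gives a broken orbit. It should lie close to a true periodic orbit,
the \textit{partner}.

For a geodesic flow the action is proportional to the length. Huynh and Kunze \cite{HK} made the
construction rigorous on factors of the hyperbolic plane. If the period is $T\ge1$ and
$0<\phi<\frac13$, they obtain a partner within distance $9\sin(\phi/2)$. Its period satisfies
$T'<T$ and is given by an explicit formula, which yields $T-T'=\phi^2/2+O(\phi^4)$.
Their existence theorem comes in two forms, and both make sense as properties of an arbitrary
metric (see definition \ref{partner} for the details):
\begin{itemize}
\item[(I)] There are $C_*,\phi_0>0$ such that every crossing of angle $\phi<\phi_0$
has a partner within distance $C_*\phi$ whose period satisfies $T'<T$.
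\item[(II)] For every $\eps>0$ there is $\delta>0$ such that every crossing of angle $\phi<\delta$
has a partner within distance $\eps$ whose period satisfies $T'<T$.
\end{itemize}

Still in constant curvature, Huynh improved the constants \cite{H2} and treated higher-order
encounters \cite{H1}. Egidi and Knieper \cite{EK} constructed partners, with explicit constants,
on closed manifolds of any dimension with curvature $-\kappa_2^2\le K\le-\kappa_1^2<0$.
For surfaces they proved
$C_1\phi^2\le T-T'\le C_2\phi^{\min\{2,\,4\kappa_1/\kappa_2\}}$.
In the physics literature the leading term of the action difference for general hyperbolic systems
was obtained by linearization; see M\"uller \cite{Mu}, Spehner \cite{Sp}, and Turek/Richter \cite{TR}.

In this paper we find the exact range of validity of both forms of the theorem. For an arbitrary
smooth metric on a closed orientable surface of genus at least two we prove that
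\[ \mbox{(I)}\iff\mbox{the geodesic flow is Anosov},\qquad
   \mbox{(II)}\iff\mbox{the geodesic flow is expansive}. \]
For every Anosov metric, whatever the sign of its curvature, we also show that
\[ T-T'=\frac{2\phi^2}{\Delta(v)+\Delta(w)}+O(\phi^4). \]
Here $v$ and $w$ are the directions of the two stretches at the crossing point, and $\Delta$ is the
sum of the curvatures of the stable and the unstable horocycle. In particular $T-T'$ is of order
$\phi^2$ without any pinching condition.

The bare existence of partners for Anosov or expansive flows is a short deduction from known
shadowing results. The work lies in the action difference and, above all, in the two converse
implications. Earlier results which derive hyperbolicity from shadowing or from closed orbits
use all pseudo-orbits \cite{PPT} or a whole neighborhood of metrics \cite{BDT,KS}. Here the metric
is fixed, and only the pseudo-orbits produced by its own closed geodesics are available.
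The idea is as follows. If the minimal geodesics leave a gap, then a mountain pass in the gap
produces a hyperbolic set with conjugate points. Near this set there are two closed geodesics
each of which is the partner of the other, so one of them violates $T'<T$. If there are no gaps,
then reconnecting two minimal geodesics leads to a minimal geodesic again, and this rules out strips.

Section \ref{prel} collects known facts on minimal geodesics, due to Morse and Schr\"oder, and on
hyperbolic sets, together with two estimates. Section \ref{srp} is about Sieber-Richter pairs.
Theorems \ref{existI}, \ref{existII} and \ref{uniq} give existence, the action difference and
uniqueness. We then construct the hyperbolic set mentioned above, and prove the two
characterizations in theorems \ref{charII} and \ref{charI}.

\section{Preliminaries}\label{prel}

Throughout, $M=\Gamma\backslash\tM$ is a closed connected orientable surface of genus at least two
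with a $C^\infty$ Riemannian metric of curvature $K$, and $\tM$ is its universal cover.
The letter $C$ denotes positive constants which may change from line to line.

\subsection{The geodesic flow}

Let $X=T^1M$ and $\tX=T^1\tM$, with the Sasaki distance $d_X$ and the geodesic flow
${(\varphi_t)}_{t\in\R}$. Geodesics have unit speed and are often identified with their orbits.
We write $c_v$ for the geodesic with initial vector $v$, and a bar indicates time reversal.
Normal Jacobi fields are identified with solutions of $J''+KJ=0$. Since geodesics in small convex
balls are minimizing and depend smoothly on their endpoints, there is $r>0$, smaller than the
injectivity radius, with the following property.
\begin{itemize}
\item[(L)] If a geodesic follows a geodesic segment of length $r$ within a small distance $\eps$,
up to an increasing reparametrization, then the lengths of corresponding pieces differ by at most
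$2\eps$, and corresponding tangent vectors differ by at most $C\eps$.
\end{itemize}
The flow is \textit{expansive} if for every $\eps>0$ there is $\delta>0$ such that the following
holds: if $d_X(\varphi_tv,\varphi_{\rho(t)}w)<\delta$ for all $t\in\R$ and some increasing
homeomorphism $\rho$ of $\R$ fixing $0$, then $w=\varphi_tv$ with $|t|<\eps$.
Anosov flows are expansive.

Suppose for the moment that there are no conjugate points. For $\tau>0$ let $S_\tau(v)=-J'(0)$,
where $J$ is the Jacobi field along $c_v$ with $J(0)=1$ and $J(\tau)=0$. On $\tM$, the Hessian of
$d(\cdot,c_v(\tau))$ at $c_v(0)$ has the eigenvalue $0$ along $v$ and $S_\tau(v)$ orthogonally to $v$.
As $\tau\to\infty$, the continuous functions $S_\tau$ decrease to a finite limit $S$, and
\[ \Delta(v)=S(v)+S(-v) \]
is non-negative and upper semi-continuous. If $K=-1$, then $\Delta=2$.

\begin{theorem}[\cite{Pa,Kl,Eb}]\label{known}
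(a) If the geodesic flow is expansive, then there are no conjugate points, and the flow is orbit
equivalent to the geodesic flow of a hyperbolic metric on $M$.

\noindent
(b) The geodesic flow is Anosov if and only if there are no conjugate points and $\Delta>0$ on $X$.
In this case $\Delta$ is continuous.
\end{theorem}

\subsection{Rays and lines}

An auxiliary hyperbolic metric on $M$ identifies $\tM$ with the unit disc. A point of the boundary
circle $\partial\tM$ is \textit{periodic} if it is fixed by some $\gamma\in\Gamma\setminus\{e\}$.
There are countably many periodic points, and every $\Gamma$-orbit in $\partial\tM$ is dense.
A \textit{ray} is a geodesic $[0,\infty[\,\to\tM$ of the given metric which minimizes the length
between any two of its points. A \textit{line} is such a geodesic defined on $\R$.
A ray meets a line at most once, unless it is contained in it. Two asymptotic rays, i.e., rays whose
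distance tends to zero, cannot cross, since otherwise rounding off a corner would shorten one of them.

\begin{theorem}[Morse \cite{Mo}; see also \cite{Sch}]\label{morse}
(a) Minimizing segments, rays and lines stay within a uniform distance of hyperbolic ones. Thus rays
and lines have ends in $\partial\tM$, which depend continuously on the initial vector. Every point
of $\tM$ is joined to every point of $\partial\tM$ by a ray, and any two distinct points of
$\partial\tM$ are joined by a line.

\noindent
(b) Every $\gamma\in\Gamma\setminus\{e\}$ has an invariant line. A ray which ends at a fixed point
of $\gamma$ is asymptotic to some $\gamma$-invariant line, and crosses no $\gamma$-invariant line.
\end{theorem}

By (a), lines whose ends converge to distinct points $\xi,\eta$ have a subsequence which converges
to a line from $\xi$ to $\eta$. Fix an origin $o\in\tM$.

\begin{theorem}[Schr\"oder {\cite[corollaries 1.5, 1.8, 1.10]{Sch}}]\label{schroeder}
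(a) If $\xi\in\partial\tM$ is not periodic, then two rays to $\xi$, neither of which contains the
other, meet at most in a common initial point.

\noindent
(b) If $\xi$ is not periodic, then $b_\xi(x)=\lim_{y\to\xi}(d(x,y)-d(o,y))$ exists,
locally uniformly in $x$.

\noindent
(c) For every $\xi\in\partial\tM$, all but countably many $\eta$ are joined to $\xi$ by exactly one line.
\end{theorem}

By (b), the function $b_\xi$ is $1$-Lipschitz, decreases at unit rate along every ray to $\xi$, and
depends continuously on the non-periodic point $\xi$. We call a line \textit{regular} if its ends
are not periodic and it is the only line with these ends. By (c), every non-empty open set of pairs
of ends contains uncountably many pairs which belong to regular lines.

\begin{lemma}\label{minF}
Let $\xi\ne\eta$ be non-periodic. Then $F=b_\xi+b_\eta$ attains its minimum exactly on the lines from
$\xi$ to $\eta$. At a minimum point, any ray to $\xi$ and any ray to $\eta$ form such a line.
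\end{lemma}
\begin{pf}
If $\ell$ is a line from $\xi$ to $\eta$, then up to a constant $F$ is the limit of
$d(\cdot,\ell(-t))+d(\cdot,\ell(t))-2t$. This limit is non-negative and vanishes on $\ell$.
Conversely, let $r_-,r_+$ be rays from a minimum point to $\xi,\eta$. Then
\[ d(r_-(s),r_+(t))\ge b_\eta(r_-(s))-b_\eta(r_+(t))
   \ge\min F-b_\xi(r_-(s))-b_\eta(r_+(t))=s+t, \]
so the two rays form a line.
\end{pf}

\subsection{Hyperbolic sets}

We use the following standard facts about a compact hyperbolic set $\Lambda\subset X$; see
\cite{FH,KH}. Closeness of orbits is meant up to an increasing reparametrization.
\begin{itemize}
\item[(H1)] The strong and weak stable manifolds of points of $\Lambda$ are immersed $C^\infty$
curves and surfaces. An orbit which is forward asymptotic to an orbit of $\Lambda$ lies in its weak
stable manifold.
\item[(H2)] A closed chain of orbit segments in $\Lambda$, with lengths bounded below and jumps of
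small size $\delta$, is $C\delta$-close to a periodic orbit.
\item[(H3)] There is $\delta>0$ such that two orbits in the $\delta$-neighborhood of $\Lambda$
which are $\delta$-close for all times coincide.
\item[(H4)] If finitely many orbits along which weak unstable and weak stable manifolds of $\Lambda$
intersect transversally are added to $\Lambda$, the result is a compact hyperbolic set.
\end{itemize}

\subsection{Some estimates}

Let $\Lambda$ be a compact hyperbolic set whose geodesics have no conjugate points. A non-trivial
stable Jacobi field along such a geodesic has no zero. Indeed, cutting it off before a zero would
give a field of index zero with a corner, and the index form would take negative values.
Hence the union $W$ of the local strong stable manifolds of $\Lambda$, of a sufficiently small size,
has the following property. For $v\in W$ the stable Jacobi field $J=J_v$ with $J(0)=1$ is positive
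on $[0,\infty[$, and
\begin{equation}\label{stable}
   |J'(t)|\le CJ(t),\qquad J(t)\le Ce^{-\lambda(t-s)}J(s)\qquad\mbox{for}\quad 0\le s\le t,
\end{equation}
with uniform $C,\lambda>0$. For an Anosov flow we take $\Lambda=W=X$. The Jacobi field with
$j_s(s)=0$ and $j_s'(s)=1$ is $j_s(t)=J(s)J(t)\int_s^tJ^{-2}=-j_t(s)$. By (\ref{stable}), for $0\le s\le t$,
\begin{equation}\label{jbound}
   |j_s(t)|+|j_s'(t)|+|j_t'(s)|\le C\,\frac{J(s)}{J(t)},\qquad
   j_s(t)\ge\frac1C\,\frac{J(s)}{J(t)}\quad\mbox{if}\quad t\ge s+1.
\end{equation}
We put $S(v)=-J_v'(0)$. This agrees with the previous notation, because
\begin{equation}\label{Stau}
   S_\tau(v)=-J_v'(0)+\Big(\int_0^\tau J_v^{-2}\Big)^{-1}=S(v)+O(J_v(\tau)^2)
   \qquad\mbox{for}\quad\tau\ge1.
\end{equation}
The first lemma is a version of the usual bounded distortion estimate.

\begin{lemma}\label{dist}
(a) If $v\in W$, $w\in X$ and $t\ge0$, then $d_X(\varphi_tv,\varphi_tw)\le C\,d_X(v,w)/J_v(t)$.

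\noindent
(b) If $v,w\in W$, then $|S(v)-S(w)|\le C\,d_X(v,w)$.
\end{lemma}
\begin{pf}
(a) By (\ref{stable}) and (\ref{jbound}), the derivative of $\varphi_{t-s}$ at $\varphi_sv$ has norm
at most $CJ(s)/J(t)$. Put $d_n=d_X(\varphi_nv,\varphi_nw)$. As long as $d_0,\ldots,d_{n-1}$ are small,
variation of constants in exponential charts along the orbit of $v$ gives
\[ d_nJ(n)\le C_1d_0+C_1\sum_{k<n}d_k^2J(k). \]
If $d_kJ(k)\le2C_1d_0$ for $k<n$, then the sum is at most $Cd_0^2/J(n)$ by (\ref{stable}).
By induction, $d_nJ(n)\le2C_1d_0$ until $d_0/J(n)$ first exceeds a small fixed constant.
From then on $d_0/J$ is bounded below, and the claim holds because $X$ is compact.

(b) Let $K_v(t)=K(c_v(t))$. Integrating $(J_v'J_w-J_vJ_w')'=(K_w-K_v)J_vJ_w$ and using (a), we get
$|S(v)-S(w)|\le C\,d_X(v,w)\int_0^\infty J_w\le C\,d_X(v,w)$.
\end{pf}

\begin{lemma}\label{deriv}
Let the flow be Anosov, $v\in\tX$ and $\tau\ge1$. Let $\Sigma_0,\Sigma_1$ be geodesics which cross
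$c_v$ at $\Sigma_0(0)=c_v(0)$ and $\Sigma_1(0)=c_v(\tau)$, at angles in $[\frac\pi4,\frac{3\pi}4]$.
Put $D(y,z)=d(\Sigma_0(y),\Sigma_1(z))$. Then $|\partial_y^k\partial_z^lD(0,0)|$ is at most $C_{kl}$
if $k+l\ge1$, and at most $C_{kl}J_v(\tau)$ if $k,l\ge1$. The constants depend only on $k$, $l$ and the metric.
\end{lemma}
\begin{pf}
Use the coordinates $(t,h)\mapsto\exp_{c_v(t)}(h\,e(t))$, where the field $e$ has normal component $1$,
has uniformly bounded derivatives, and is tangent to $\Sigma_0$ at $t=0$ and to $\Sigma_1$ at $t=\tau$.
After rescaling $y$ and $z$ by bounded factors, the geodesic from $\Sigma_0(y)$ to $\Sigma_1(z)$ is
the graph of the solution of
\[ h''+Kh=Q(t,h,h'),\qquad h(0)=y,\quad h(\tau)=z. \]
Here $Q$ has bounded derivatives and vanishes to second order at $h=h'=0$. Let
$h_{kl}=\partial_y^k\partial_z^lh|_{y=z=0}$, $p(t)=J_v(t)$ and $q(t)=J_v(\tau)/J_v(t)$.
The functions $p$, $q$ and their integrals over $[0,\tau]$ are uniformly bounded. We claim that
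\[ |h_{kl}|+|h_{kl}'|\le Cp\quad\mbox{if}\quad l=0,\qquad
   |h_{kl}|+|h_{kl}'|\le Cq\quad\mbox{if}\quad l\ge1. \]
For $h_{10}=j_\tau/j_\tau(0)$ and $h_{01}=j_0/j_0(\tau)$ this is (\ref{jbound}). Let $k+l\ge2$.
Then $h_{kl}$ vanishes at $0$ and $\tau$. Moreover $h_{kl}''+Kh_{kl}$ is a sum, with bounded
coefficients, of products of at least two factors $h_{k'l'}$ or $h_{k'l'}'$ whose indices add up to
$(k,l)$. By induction it is $O(p^2)$ if $l=0$, and $O(q(p+q))$ if $l\ge1$. The Green function
$G(t,s)=j_0(\min\{s,t\})\,j_\tau(\max\{s,t\})/j_0(\tau)$ satisfies
\[ |G(t,s)|+|\partial_tG(t,s)|\le C\min\Big\{\frac{p(t)}{p(s)},\frac{q(t)}{q(s)}\Big\} \]
by (\ref{stable}) and (\ref{jbound}). Integration proves the claim.

By the first variation formula, $\partial_yD$ is a function of $(y,h'(0))$ and $\partial_zD$ is a
function of $(z,h'(\tau))$, both with bounded derivatives. Since $q(0)=J_v(\tau)$, the lemma follows
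from the chain rule.
\end{pf}

\section{Sieber-Richter pairs}\label{srp}

We first construct partner orbits for Anosov and expansive flows and compute the action difference.
Then we show that no other metric has property (I) or (II), respectively.

\subsection{Crossings}

\begin{definition}[Crossing, partner]\label{partner}
Let $c:\R\to M$ be a closed geodesic of prime period $T$. A {\em crossing} is given by a choice of
the origin of time and of $T_1\in\,]0,T[$ such that $c(T_1)=c(0)$. We write
\[ T_2=T-T_1,\qquad v=\dot c(0),\qquad w=-\dot c(T_1),\qquad\phi=\sphericalangle(v,w), \]
and call $\phi$ the angle of the crossing. The {\em reconnected curve} $\hat c$ is the $T$-periodic
curve with $\hat c(t)=c(t)$ on $[0,T_1]$ and $\hat c(t)=c(T+T_1-t)$ on $[T_1,T]$.
A {\em partner within distance $\eps$} is a closed geodesic $c'$, with a period $T'$, such that
\[ d(\hat c(t),c'(\rho(t)))\le\eps\quad\mbox{for all}\quad t\in\R \]
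for an increasing homeomorphism $\rho$ with $\rho(0)=0$ and $\rho(t+T)=\rho(t)+T'$.
\end{definition}

Properties (I) and (II) refer to this definition. Note that $\phi\ne0$: a geodesic cannot retrace
itself, because its velocity would vanish at the turning point. We have chosen a weak notion of
closeness in order to make the converse theorems strong. Without conjugate points it implies the
closeness in phase space and at equal times which is proved in \cite{HK}.

\begin{lemma}\label{sync}
Suppose that there are no conjugate points and that $\eps$ is small. Then every partner within
distance $\eps$ satisfies $T-4\eps\le T'<T$ and $d_X(\frac{d}{dt}\hat c(t),\frac{d}{dt}c'(t))\le C\eps$
for $t\in[0,T]$.
\end{lemma}
\begin{pf}
Take lifts of $\hat c$ and $c'$ which are $\eps$-close. Along both, one period is described by the
same $\gamma\in\Gamma$. All geodesics of $\tM$ are lines, so the triangle inequality, applied to each
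loop, gives $|\rho(t)-t|\le4\eps$ on $[0,T]$. Together with (L) this proves the closeness and the lower
bound on $T'$. For any $x\in\tM$ and $n\ge1$ we have
$nT'=d(c'(0),\gamma^nc'(0))\le n\,d(x,\gamma x)+2d(x,c'(0))$. Hence
\begin{equation}\label{transl}
   T'=\min_{x\in\tM}d(x,\gamma x).
\end{equation}
This is less than $T$, since $\hat c$ has a corner at $T_1$.
\end{pf}

\subsection{Existence of a partner orbit and action difference}

\begin{theorem}[Existence of a partner orbit I]\label{existI}
If the geodesic flow is Anosov, then (I) holds, and the period of the partner satisfies
\begin{equation}\label{action}
   \Big|\,T-T'-\frac{2\phi^2}{\Delta(v)+\Delta(w)}\Big|\le C\phi^4,
\end{equation}
where $C$ depends only on the metric.
\end{theorem}
\begin{pf}
The velocity of $\hat c$ consists of two orbit segments of length at least $r$, with jumps of size at
most $\phi$. So (I) follows from (H2) and lemma \ref{sync}. It remains to prove (\ref{action}).
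\smallskip

\noindent\underline{Step 1:} the loops are long.
We have $\varphi_{T_1/2}w=-\varphi_{T_1/2}v$, and opposite vectors are a definite distance apart.
Thus $J_v(T_1/2)$ and $J_w(T_1/2)$ are $O(\phi)$ by lemma \ref{dist}(a). In particular $T_1\ge2$ for
small $\phi$. By (\ref{jbound}) and $j_s(t)=-j_t(s)$, the factors by which the stable Jacobi fields
contract along a segment and along its reverse are comparable. The second half of the first loop is
the reverse of $c_w|_{[0,T_1/2]}$, so $J_v(T_1)\le CJ_v(T_1/2)J_w(T_1/2)$. The same argument applies to
both loops in both directions, and gives
\begin{equation}\label{loops}
   J_v(T_1),\ J_w(T_1),\ J_{-w}(T_2),\ J_{-v}(T_2)\le C\phi^2.
\end{equation}

\noindent\underline{Step 2:} a minimum problem.
Lift $v$ and $w$ to vectors at one point $x\in\tM$. There are $\gamma_1,\gamma_2\in\Gamma$ with
\[ \gamma_1x=c_v(T_1),\quad\gamma_1^{-1}x=c_w(T_1),\quad
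   \gamma_2x=c_{-w}(T_2),\quad\gamma_2^{-1}x=c_{-v}(T_2), \]
and $\hat c$ lifts to the broken geodesic through $x$, $\gamma_1x$ and $\gamma_1\gamma_2^{-1}x$.
Let $\Sigma$ be the geodesic with $\Sigma(0)=x$ in the direction of $v-w$, and put
\[ F(y,z)=d(\Sigma(y),\gamma_1\Sigma(z))+d(\Sigma(y),\gamma_2\Sigma(z)). \]
This is the length of the broken geodesic through $\Sigma(y)$, $\gamma_1\Sigma(z)$ and
$\gamma_1\gamma_2^{-1}\Sigma(y)$. So $F\ge T'$ by (\ref{transl}). The lift of the partner passes through
three such points with $y,z=O(\phi)$. Hence, for any sufficiently large fixed $C_1$,
\[ T'=\min\{F(y,z):|y|,|z|\le C_1\phi\}. \]

\noindent\underline{Step 3:} Taylor expansion.
By lemma \ref{deriv}, the derivatives of orders two to four of both summands of $F$ are bounded on
this square. The condition on the angles persists there: their cosines are first derivatives, which
are $O(\phi)$ at the origin and remain so by the bound on the second derivatives. The mixed derivatives
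at the origin are $O(\phi^2)$ by (\ref{loops}).

For a unit vector $u$ at $x$ let $a_k(u,\tau)=\partial_y^k\,d(\Sigma(y),c_u(\tau))|_{y=0}$.
Then $a_1=-\langle u,\dot\Sigma(0)\rangle$. For the four pairs $(u,\tau)$ which occur in (\ref{loops})
we have $a_2=S_\tau(u)\cos^2(\phi/2)=S(u)+O(\phi^2)$ by (\ref{Stau}). With $s=2\sin(\phi/2)$ it follows
that on the square
\[ F(y,z)=T-sy+\tfrac12Ay^2+\tfrac16A_3y^3+sz+\tfrac12Bz^2+\tfrac16B_3z^3+O(\phi^4), \]
where
\begin{align*}
   A&=S(v)+S(-w), & A_3&=a_3(v,T_1)+a_3(-w,T_2),\\
   B&=S(w)+S(-v), & B_3&=a_3(w,T_1)+a_3(-v,T_2).
\end{align*}
By lemma \ref{dist}(b), both $A$ and $B$ equal $\Delta(v)+O(\phi)$, and so they are bounded away
from zero. If $u$ rotates at unit speed, then $c_u(\tau)$ moves orthogonally to $c_u$ at speed
$j_0(\tau)\le C/J_u(\tau)$. Thus lemma \ref{deriv} with $(k,l)=(3,1)$ shows that $a_3(u,\tau)$ is
Lipschitz in $u$ near $\pm v$, uniformly in $\tau$. Therefore $A_3-B_3=O(\phi)$.

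For $y=s/A+y'$ the terms containing $y$ add up to
$-\frac{s^2}{2A}+\frac{A_3s^3}{6A^3}+\frac12A{y'}^2+O(\phi^2|y'|)$, and similarly for $z=-s/B+z'$.
Taking the minimum, we obtain
\[ T'=T-\frac{s^2}2\Big(\frac1A+\frac1B\Big)
   +\frac{s^3}6\Big(\frac{A_3}{A^3}-\frac{B_3}{B^3}\Big)+O(\phi^4). \]
The last bracket is $O(\phi)$. Moreover
$\frac1A+\frac1B-\frac4{A+B}=\frac{(A-B)^2}{AB(A+B)}=O(\phi^2)$ and $s^2=\phi^2+O(\phi^4)$.
Since $A+B=\Delta(v)+\Delta(w)$, this proves (\ref{action}).
\end{pf}

\begin{remark}\rm
The exponent $4$ in (\ref{action}) is optimal. For $K=-1$ the exact formula of \cite{HK} reads
\[ \cosh(T'/2)=\cosh(T/2)-2\cosh(T_1/2)\cosh(T_2/2)\sin^2(\phi/2). \]
It implies $e^{(T'-T)/2}\le\cosh(T'/2)/\cosh(T/2)\le\cos^2(\phi/2)$, and hence
$T-T'\ge\phi^2/2+\phi^4/48$. {\hfill$\diamondsuit$}
\end{remark}

\begin{theorem}[Existence of a partner orbit II]\label{existII}
If the geodesic flow is expansive, then (II) holds.
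\end{theorem}
\begin{pf}
Let $h$ be the orbit equivalence from theorem \ref{known}(a). Both $h$ and $h^{-1}$ are uniformly
continuous. So $h$ maps the velocity of $\hat c$ to a closed chain of two orbit segments of an Anosov
flow, whose lengths are bounded below and whose jumps tend to zero with $\phi$. We apply (H2) and map
the resulting periodic orbit back by $h^{-1}$. Lemma \ref{sync} gives $T'<T$.
\end{pf}

\subsection{Uniqueness of the partner orbit}

\begin{theorem}\label{uniq}
If the geodesic flow is expansive, then there is $\eps_*>0$ such that every crossing has, up to a
shift of time, at most one partner within distance $\eps_*$.
\end{theorem}
\begin{pf}
By (L), the orbits of two such partners are $C\eps_*$-close for all times, so they coincide.
Their periods are multiples of the same prime period, which is at least $r$, and differ by at most
$4\eps_*$ by lemma \ref{sync}. Hence the periods agree.
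\end{pf}

\subsection{A horseshoe of lines}

From now on the metric is arbitrary. Choose $\gamma_0,\gamma_1\in\Gamma$ and disjoint closed arcs
$I^+,I^-\subset\partial\tM$ such that $\gamma_0^{\pm1}$ and $\gamma_1^{\pm1}$ contract $I^\pm$ onto two
disjoint subarcs of $I^\pm$. High powers of two elements with close but different hyperbolic axes will do.
Let $\Omega=\{0,1\}^\Z$, with the shift $\sigma$ and the uniform Bernoulli measure $\PP$.
For $\omega\in\Omega$ define points $\omega^\pm\in I^\pm$ by
\[ \{\omega^+\}=\bigcap_{n}\gamma_{\omega_0}\cdots\gamma_{\omega_{n-1}}I^+,\qquad
   \{\omega^-\}=\bigcap_{n}\gamma_{\omega_{-1}}^{-1}\cdots\gamma_{\omega_{-n}}^{-1}I^-. \]
An \textit{$\omega$-line} is a line from $\omega^-$ to $\omega^+$. The element $\gamma_{\omega_0}^{-1}$
maps the $\omega$-lines onto the $\sigma\omega$-lines.

Step 3 of the next proof follows Katok's construction of horseshoes \cite{Ka}. Step 1 ensures that
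the horseshoe consists of lines.

\begin{lemma}[Horseshoe]\label{horse}
The elements $\gamma_0,\gamma_1$ can be chosen such that:
\begin{itemize}
\item[(a)] for every $\omega\in\Omega$ there is exactly one $\omega$-line $\ell_\omega$;
\item[(b)] the tangent vectors of these lines project onto a compact transitive hyperbolic set
$\Lambda\subset X$;
\item[(c)] every ray to $\omega^+$ lies in the weak stable manifold of $\ell_\omega$, and every ray to
$\omega^-$ lies in that of $\bar\ell_\omega$.
\end{itemize}
\end{lemma}
\begin{pf}
\underline{Step 1:} most cylinders are thin.
Let $B\subset\tM$ be a closed ball which meets all lines from $I^-$ to $I^+$, and let $B'$, $B''$ be
its $1$- and $2$-neighborhoods. Denote by $Z_n(\omega)$ the cylinder of all sequences which agree with
$\omega$ at the places $-n,\ldots,n-1$. Let $w_n(\omega)$ be the supremum of
$d_X(\dot\ell_1(t),\dot\ell_2(\R))$, where $\ell_1,\ell_2$ are lines of sequences in $Z_n(\omega)$ and
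$\ell_1(t)\in B$.

Let $f_\ell$ be the signed distance to an oriented line $\ell$. For $Z=Z_n(\omega)$ put
$\osc_Z=\sup|f_{\ell_1}-f_{\ell_2}|$, with $\ell_1,\ell_2$ as before. This function is $2$-Lipschitz
and uniformly bounded on $B''$. We claim that
\[ w_n(\omega)^3\le C\big(\max_{B'}\osc_Z\big)^3\le C\int_{B''}\osc_Z. \]
The second inequality follows from the Lipschitz bound. For the first, the segment $\ell_1([t,t+r])$
is within distance $\max_{B'}\osc_Z$ of $\ell_2$. If this number is small, then the two lines run in the
same direction, because $I^-\cap I^+=\emptyset$ and ends depend continuously on tangent vectors; so (L)
applies. Otherwise it suffices to note that $w_n$ is bounded.

The $4^n$ cylinders correspond to pairs $(i,j)$, where $i$ labels one of $2^n$ disjoint subarcs of $I^-$
and $j$ one of $2^n$ disjoint subarcs of $I^+$. Number both families starting from the same component of
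$\partial\tM\setminus(I^-\cup I^+)$. If $i<i'$ and $j<j'$, then the lines of $(i,j)$ are disjoint from
those of $(i',j')$, and their signed distance functions are ordered accordingly. Hence the sum of $\osc_Z$
along a diagonal $j-i={\rm const}$ is at most $C$ on $B''$. There are fewer than $2^{n+1}$ diagonals, so
$\int w_n^3\,d\PP\le C2^{-n}$. Therefore $\sum_{n,k}2^{n/2}(1+|k|)^{-3}w_n(\sigma^k\omega)^3$ is
integrable, and for almost every $\omega$,
\begin{equation}\label{thin}
   w_n(\sigma^k\omega)\le C(\omega)(1+|k|)\,2^{-n/6}\qquad\mbox{for all}\quad n\ge1,\ k\in\Z.
\end{equation}
In particular there is only one $\omega$-line $\ell_\omega$ for these $\omega$.
\smallskip

\noindent\underline{Step 2:} the Lyapunov exponent is positive.
Let $v(\omega)$ be the tangent vector of $\ell_\omega$ at its first point in $B$. The \textit{section at}
$v\in\tX$ consists of the unit vectors near $v$ which are based on the geodesic orthogonal to $v$, with
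position and angle as coordinates. A line meets it at most once. Let $P_\omega$ be the Poincar\'e map along
$\ell_\omega$ from the section at $v(\omega)$ to the section at $\gamma_{\omega_0}v(\sigma\omega)$.
The flight times, which may have either sign, are bounded. So these maps are defined on a fixed disc and
bounded in $C^2$, with $P_\omega(0)=0$ and $\det dP_\omega(0)=1$.

Let $\pm\chi$, $\chi\ge0$, be the Lyapunov exponents of the cocycle $dP_\omega(0)$. Fix
$\kappa\in\,]0,\frac1{100}[$, with $\kappa<\chi/2$ if $\chi>0$. The Oseledets-Pesin reduction theorem
\cite[theorem S.2.10]{KH} provides measurable matrices $L(\omega)$ such that, almost everywhere,
\begin{equation}\label{temp}
   \|L(\sigma^k\omega)^{\pm1}\|\le C(\omega)e^{\kappa|k|}\qquad\mbox{for all}\quad k\in\Z,
\end{equation}
and $A(\omega)=L(\sigma\omega)\,dP_\omega(0)\,L(\omega)^{-1}$ has the following form.
If $\chi=0$, then $\|A^{\pm1}\|\le e^\kappa$. If $\chi>0$, then $A$ is diagonal with
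$|A_{11}|\ge e^{\chi/2}$ and $|A_{22}|\le e^{-\chi/2}$.

Take a typical $\omega$ and a sequence $\omega'\ne\omega$ which agrees with it at all non-negative places.
Then $\sigma^k\omega'\in Z_k(\sigma^k\omega)$. By (\ref{thin}), for large $k$ a given $\omega'$-line meets the
$k$-th section along $\ell_\omega$ at a point $z_k$ with $0<|z_k|\le Ck2^{-k/6}$, and
$z_{k+1}=P_{\sigma^k\omega}(z_k)$. If $\chi=0$, then $z_k'=L(\sigma^k\omega)z_k$ satisfies
\[ |z_{k+1}'|\ge\big(e^{-\kappa}-Ce^{2\kappa k}|z_k|\big)|z_k'|\ge e^{-2\kappa}|z_k'| \]
for large $k$. This gives $|z_k|\ge C^{-1}e^{-3\kappa k}$, a contradiction. Thus $\chi>0$.
\smallskip

\noindent\underline{Step 3:} concatenation.
By Lusin's theorem there is a compact set $G$ of typical sequences, with $\PP(G)>0$, on which $v$ and $L$
are continuous and the constants in (\ref{thin}) and (\ref{temp}) are bounded. For large $n$ choose a
cylinder $Z=Z_n(\cdot)$ such that $G'=G\cap Z$ has positive measure. Since $\PP$ is mixing, there is
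$m\ge n$ with $\PP(G'\cap\sigma^{-m}G')>2^{-m}$. So this set contains sequences $\omega^0,\omega^1$ whose
words $W_0,W_1$ at the places $0,\ldots,m-1$ are different.

Let $\omega$ be any bi-infinite concatenation of $W_0$ and $W_1$, and suppose that its $j$-th block is $W_i$.
Then $\sigma^{jm}\omega$ agrees with $\omega^i$ at the places $-n,\ldots,m+n-1$. Hence
\[ \sigma^{jm+k}\omega\in Z_{n+\tau}(\sigma^k\omega^i)\qquad\mbox{for}\quad0\le k<m,\quad\tau=\min\{k,m-k\}. \]
At step $jm+k$ we use the section at $v(\sigma^k\omega^i)$, moved by the element of $\Gamma$ which
corresponds to this shift of $\omega$, and the linear change of coordinates $L(\sigma^k\omega^i)$.
We apply (\ref{thin}) and (\ref{temp}) to $\omega^i$ or to $\sigma^m\omega^i$, whichever is nearer. It follows
that every $\omega$-line meets this section in the disc of radius $C(1+\tau)2^{-(n+\tau)/6}$ about the origin,
and that the change of coordinates and its inverse have norm at most $Ce^{\kappa\tau}$. Here $C$ does not
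depend on $n$ or $m$. At the end of a block, the section and the coordinates of $\sigma^m\omega^i$ are replaced
by those of $\omega^0$ or $\omega^1$. All these sequences lie in $G'$, so the replacement causes an error
$o(1)$ as $n\to\infty$.

Consequently, in the new coordinates, the derivative of each Poincar\'e map differs on the whole disc from the
diagonal matrix $A(\sigma^k\omega^i)$ by at most
\[ Ce^{2\kappa\tau}(1+\tau)2^{-(n+\tau)/6}+o(1). \]
This is uniformly small for large $n$. By the cone criterion, every sequence of matrices which is so close to
these diagonal ones is uniformly hyperbolic, and has no non-zero bounded solution. The difference of two
$\omega$-lines is such a bounded solution, by the mean value formula. So the $\omega$-line is unique, and the
linearized flow along it is hyperbolic, uniformly in $\omega$; note that only finitely many sections and
coordinates occur modulo $\Gamma$.

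Now replace $\gamma_0,\gamma_1$ by the products of generators along $W_0,W_1$. Then (a) holds. By uniqueness,
$\ell_\omega$ depends continuously on $\omega$. Hence $\Lambda$ is compact and transitive, which proves (b).

Let $c$ be a ray to $\omega^+$, and suppose that $d_X(\dot c(t_j),\dot\ell_\omega(\R))\ge\eps>0$ for a
sequence $t_j\to\infty$. The ray stays at a bounded distance from $\ell_\omega$. So there are elements of
$\Gamma$ which move $c(t_j)$ into a compact set and $\ell_\omega$ to $\ell_{\sigma^{k_j}\omega}$.
In the limit along a subsequence we obtain two different $\omega'$-lines for some $\omega'$, contrary to (a).
Thus (c) follows from (H1), the case of $\omega^-$ being symmetric.
\end{pf}

Let $\mathcal A_\pm=\{\gamma\omega^\pm:\gamma\in\Gamma,\ \omega\in\Omega\}$. For $\zeta=\gamma\omega^+$ let
$W(\zeta)\subset\tX$ be the weak stable manifold of $\gamma\ell_\omega$, and for $\zeta=\gamma\omega^-$ that of
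$\gamma\bar\ell_\omega$. It contains all rays to $\zeta$, and $-W(\zeta)$ is a weak unstable manifold.
The next lemma is a variant of the dynamical Sard theorem of Buzzi, Crovisier and Sarig \cite{BCS}, and its
proof uses the same idea.

\begin{lemma}[Transversality]\label{sard}
The pairs of non-periodic points $\xi,\eta\in\mathcal A_+$ for which all intersections of $-W(\xi)$ and
$W(\eta)$ are transversal are dense in $\partial\tM\times\partial\tM$. The same holds for $\mathcal A_-$.
\end{lemma}
\begin{pf}
By symmetry we consider $\mathcal A_+$. Its non-periodic points $\xi$ are dense, and $-W(\xi)$ is the union of
the orbits through a $C^\infty$ curve. The group $\Gamma$ is countable and has dense orbits. So it suffices to
show that a given $C^\infty$ curve $z:\R\to\tX$ is transversal to $W(\omega^+)$ for almost every $\omega$.
Passing to the countably many curves $\varphi_n\circ z$, we need only consider intersections which lie in
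local strong stable manifolds of half the size used in lemma \ref{dist}.

Let $E$ be the set of parameters $s$ at which such an intersection occurs, for some $\omega$, and is not
transversal. The end $\omega^+$ is determined by $s$, and so is $\theta(s)=\sum_{k\ge0}\omega_k2^{-k-1}$.
We have to show that $\theta(E)$ is a Lebesgue null set. The isolated points of $E$ are countable. Let
$s_0\in E$ be non-isolated, and write the weak stable manifold near $z(s_0)$ as the zero set of a smooth
submersion $\psi$. Put $f=\psi\circ z$. The weak stable plane at $u$ is spanned by the flow direction and the
Jacobi data $(1,-S(u))$. By lemma \ref{dist}(b), for $s\in E$ near $s_0$ this plane at $z(s)$ is within
$C|f(s)|$ of the tangent plane to $\{\psi=0\}$ at the nearest point. It contains $z'(s)$, and therefore
\[ |f'(s)|\le C|f(s)|\qquad\mbox{for $s\in E$ near $s_0$}. \]
Since $f(s_0)=0$ and $s_0$ is not isolated in $E$, the function $f$ vanishes to infinite order at $s_0$.

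Thus, for every $N$ and for $s\in E$ close enough to $s_0$, the vector $z(s)$ is within $|s-s_0|^N$ of
$\{\psi=0\}$. Orbits separate at most exponentially. Hence the lines which belong to $s$ and $s_0$ stay at a
bounded distance for a time $C^{-1}N\ln(1/|s-s_0|)$, starting near the base point of $z(s_0)$. By theorem
\ref{morse}(a) their forward ends differ by $O(|s-s_0|^{N/C})$. The map $\omega^+\mapsto\theta$ is H\"older
continuous, because $\gamma_0^{-1}$ and $\gamma_1^{-1}$ are Lipschitz on $\partial\tM$. For large $N$ we obtain
$|\theta(s)-\theta(s_0)|=o(|s-s_0|)$. So $\theta$ has derivative zero relative to $E$ at every non-isolated
point, which implies that $\theta(E)$ is a null set.
\end{pf}

\subsection{Heteroclinic orbits with conjugate points}

We say that the metric has a \textit{gap} if there are non-periodic points $\xi\ne\eta$ and a point $x\in\tM$
which lies between two lines from $\xi$ to $\eta$, but on no such line. The following lemma uses Birkhoff's
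minimax principle on a space of broken geodesics; see \cite[\S16]{Mi} for such spaces.

\begin{lemma}[Mountain pass]\label{mp}
If there is a gap, then there are transversal heteroclinic orbits from $-\Lambda$ to $\Lambda$ and from
$\Lambda$ to $-\Lambda$ whose geodesics have conjugate points.
\end{lemma}
\begin{pf}
Let $(\xi_j,\eta_j)\to(\xi,\eta)$ be pairs in $\mathcal A_+$ as in lemma \ref{sard}. We shall find a geodesic
with conjugate points in $-W(\xi_j)\cap W(\eta_j)$. This gives the first orbit, and the same argument with
$\mathcal A_-$ gives the second.
\smallskip

\noindent\underline{Step 1:} two disjoint geodesics from $\xi_j$ to $\eta_j$.
Take rays from $x$ to points in the two components of $\partial\tM\setminus\{\xi,\eta\}$. Each of them crosses
a line from $\xi$ to $\eta$ and eventually leaves all such lines. By lemma \ref{minF}, on long initial segments
$\Sigma_0,\Sigma_1$ of these rays the function $F=b_\xi+b_\eta$ attains its global minimum, but not at the
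endpoints. The functions $F_j=b_{\xi_j}+b_{\eta_j}$ converge to $F$ locally uniformly. Let $y_{ij}$ be a minimum
point of $F_j$ on $\Sigma_i$, and let $u_-,u_+$ be the initial vectors of rays from $y_{ij}$ to $\xi_j,\eta_j$.
Along a subsequence, $y_{ij}$ converges to an interior point of $\Sigma_i$, and the two rays converge to the
halves of a line $\ell_i$ from $\xi$ to $\eta$. This line crosses $\Sigma_i$ transversally, since $x\notin\ell_i$.

The function $F_j$ is bounded above by $d(\cdot,c_{u_-}(r))+d(\cdot,c_{u_+}(r))$ plus a constant, with equality
at $y_{ij}$. So $u_-+u_+$ is orthogonal to $\Sigma_i$. For large $j$ the two unit vectors point to different sides
of $\Sigma_i$, whence $u_-=-u_+$. Thus the rays form a geodesic $c_i$, which lies in $-W(\xi_j)\cap W(\eta_j)$.

The point $x$ is to the left of one of $\ell_0,\ell_1$ and to the right of the other. So these lines are different,
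and they are disjoint by theorem \ref{schroeder}(a). By theorem \ref{morse}(a), a forward half and a backward half
of $c_0,c_1$ can meet only in a compact set which does not depend on $j$. There $c_0,c_1$ are close to
$\ell_0,\ell_1$. The two forward halves are disjoint by theorem \ref{schroeder}(a), and so are the two backward halves.
Hence for a fixed large $j$ the geodesics $c_0,c_1$ are disjoint and properly embedded. They bound a closed
strip $\mathcal S$.
\smallskip

\noindent\underline{Step 2:} minimax in the strip.
Far in the future, the orbits of $c_0$ and $c_1$ are joined by a short arc in a local strong stable manifold.
Stable Jacobi fields do not vanish there. So the arc projects onto a short smooth arc $H_+\subset\mathcal S$ from
$c_0$ to $c_1$, whose forward unit normals lie in $W(\eta_j)$. In the same way we get an arc $H_-$ far in the past,
whose forward unit normals lie in $-W(\xi_j)$.

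Consider a geodesic segment from $H_-$ to $H_+$ which is orthogonal to both. It starts with the forward normal,
because the geodesic with the opposite normal follows the backward half of $c_0$ and never reaches $H_+$.
Likewise it ends with the forward normal. So its extension lies in $-W(\xi_j)\cap W(\eta_j)$. By transversality,
the segment is a non-degenerate critical point of the energy on paths from $H_-$ to $H_+$. Its second variation in
the direction of a normal field $Y$ equals $\int_\R({Y'}^2-KY^2)$, where $Y$ is continued to the past by an unstable
and to the future by a stable Jacobi field. Indeed, integration by parts turns the two tails into the boundary terms
given by the curvatures of $H_\pm$. If the complete geodesic has no conjugate points, then this integral is
non-negative. So if the lemma were false, every critical point would be a non-degenerate local minimum.

Join the segments of $c_0$ and $c_1$ by a homotopy of paths in $\mathcal S$ from $H_-$ to $H_+$, with energies at most
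$E_0$. For large $N$ let $E=N\sum_{k<N}d(x_k,x_{k+1})^2$ and
\[ \mathcal K=\{(x_0,\ldots,x_N)\in H_-\times\mathcal S^{N-1}\times H_+:E\le E_0\}. \]
All vertices lie in a compact set which does not depend on $N$, and consecutive ones are at distance at most
$\sqrt{E_0/N}$. Since $\partial\mathcal S$ consists of embedded geodesics, the short segments from a vertex on
$\partial\mathcal S$ to its neighbors point weakly into $\mathcal S$. Also $H_\pm$ meet $\partial\mathcal S$
orthogonally. Hence $-\nabla E$ points weakly inward at every boundary face, and its flow leaves the compact set
$\mathcal K$ forward invariant. The critical points of $E$ are the evenly subdivided orthogonal segments, with the same
index and nullity. If all of them were non-degenerate local minima, then their basins of attraction would partition
$\mathcal K$ into open sets. But the critical points given by $c_0$ and $c_1$ are joined by a path in $\mathcal K$.
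This contradiction proves the lemma.
\end{pf}

It is known in the physics literature that conjugate points create several crossings in one encounter \cite{Mu}.
We use the fact that in this situation the partner crosses itself again.

\begin{lemma}\label{nogap}
If (II) holds, then there is no gap.
\end{lemma}
\begin{pf}
Otherwise let $z$ be a vector on the orbit from $-\Lambda$ to $\Lambda$ given by lemma \ref{mp}. The orbit of $-z$ is
different from it and also runs from $-\Lambda$ to $\Lambda$. Let $\Lambda'$ be the union of $\pm\Lambda$ and these two
orbits. If $\Lambda\cap-\Lambda=\emptyset$, then we also add the orbit from $\Lambda$ to $-\Lambda$ and its reverse.
By (H4), $\Lambda'=-\Lambda'$ is a compact hyperbolic set. Since $c_z$ has conjugate points, $z\notin\pm\Lambda$.
So near $z$ the set $\Lambda'$ is a single orbit arc.

Let $\alpha$ be an orbit segment through $z$ which contains a pair of conjugate points in its interior. By Sturm's
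theorem, every non-trivial Jacobi field changes sign along $\alpha$. Two different geodesic segments which are
$\delta$-close to $\alpha$ are graphs in Fermi coordinates, and their difference solves a linear equation which tends to
the Jacobi equation as $\delta\to0$. So for small $\delta$ they cross, at an angle $O(\delta)$.

Since $\Lambda$ is transitive, there are closed chains in $\Lambda'$, with arbitrarily small jumps, which pass exactly
once through $z$ and once through $-z$. We write such a chain as $(\alpha,P,\bar\alpha,Q)$. By (H2) it is $\delta$-close
to a closed geodesic $c$, where $\delta$ is as small as we please. The corresponding period $T$ is prime, because there is
only one passage near $z$. The passages of $c$ along $\alpha$ and $\bar\alpha$ form a crossing of angle $O(\delta)$, with
$P$ in the first loop. The reconnected curve is $O(\delta)$-close to the chain $(\alpha,P,\bar\alpha,\bar Q)$.

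By (II) and (L) there is a closed geodesic $c'$ of period $T'<T$ which is $\delta'$-close to this second chain, where
$\delta'\to0$ as $\delta\to0$. The second chain has the same form as the first, so the argument can be repeated. It gives a
closed geodesic $c''$ of period $T''<T'$ which is $\delta''$-close to $(\alpha,P,\bar\alpha,Q)$, where $\delta''\to0$ as
$\delta\to0$. For small $\delta$, (H3) shows that $c''$ and $c$ have the same orbit. This is impossible, since $T''<T$ and
$T$ is the prime period.
\end{pf}

\subsection{Characterization of expansive and Anosov metrics}

\begin{lemma}\label{foli}
Suppose that (II) holds.

\noindent
(a) For all $x\in\tM$ and $\zeta\in\partial\tM$ there is a line through $x$ which ends at $\zeta$.

\noindent
(b) Every geodesic of $\tM$ which converges to a non-periodic point as $t\to\infty$ is a line.
\end{lemma}
\begin{pf}
(a) By theorem \ref{schroeder}(c) there is a non-periodic $\xi$ which is joined to every periodic point by only one line.
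The lines from $\xi$ are pairwise disjoint and form a closed family. Suppose that none of them contains $x$. There are
such lines on both sides of $x$, for instance those which end close to $\xi$. So there is a nearest one on each side.
These two have the same second end $\eta$, for otherwise a line from $\xi$ to an intermediate point would lie between them.
By the choice of $\xi$, the point $\eta$ is not periodic. Thus there is a gap, contrary to lemma \ref{nogap}. This proves (a)
for all $\zeta$ in the dense set $\Gamma\xi$, and the general case follows by taking limits.

(b) For non-periodic $\zeta$ the line in (a) is unique. Hence its tangent vector $V_\zeta(x)$, pointing towards $\zeta$,
is continuous in $(\zeta,x)$. A geodesic which is not one of the lines with end $\zeta$ is nowhere tangent to $V_\zeta$.
So it always crosses these lines in the same direction, and therefore meets each of them at most once.

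Let $c$ converge to the non-periodic point $\eta$, put $x=c(0)$, and suppose that $c$ is not a line.
Then $\dot c(0)\ne V_\eta(x)$. Choose non-periodic points $\zeta_1,\zeta_2$ on the two sides of $\eta$, so close to it that
$\dot c(0)$ points out of the wedge around $\eta$ which is bounded by the rays from $x$ to $\zeta_1$ and $\zeta_2$.
The geodesic $c$ must enter this wedge later on. Then it meets one of the two lines a second time, a contradiction.
\end{pf}

Let $\mathcal C$ be the set of all limits of oriented regular lines.

\begin{lemma}[Reconnection of lines]\label{recon}
Suppose that (II) holds. For every $\eps>0$ there is $\delta>0$ with the following property. Let
$\ell_1,\ell_2\in\mathcal C$ cross, with an angle $\phi<\delta$ between their tangent vectors. Let $\beta$ be the curve which
follows $\ell_1$ up to the crossing point and $\ell_2$ afterwards. Then there is a line with the same ends as $\beta$ whose
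closed $\eps$-neighborhood contains $\beta$. If (I) holds, then for small $\phi$ one can take $\eps=C_*\phi$.
\end{lemma}
\begin{pf}
We may assume that $\eps$ is small, and we take $\delta$ from (II). The conclusion passes to limits. So we may also assume
that both lines are regular and that $\bar\ell_1$ is not one of the countably many translates of $\ell_2$.

The hyperbolic metric has closed orbits which are arbitrarily dense in its unit tangent bundle. Hence, by theorem
\ref{morse}(b), there are closed geodesics $c_j$ of the given metric whose lifts are lines, such that the ends of one lift
converge to those of $\ell_2$ and the ends of another lift converge to those of $\bar\ell_1$. By regularity these lifts
converge to $\ell_2$ and $\bar\ell_1$. So they define a crossing of $c_j$ whose angle tends to $\phi$. The lengths of both
loops tend to infinity, since otherwise $\bar\ell_1$ would be a translate of $\ell_2$. Thus suitable lifts of $\hat c_j$
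converge to $\beta$.

By (II) there are partners within distance $\eps$. By (L) their reparametrizations satisfy
$|t|/2-C\le|\rho_j(t)|\le2|t|+C$. Therefore a subsequence of their lifts converges to a geodesic which tends to the ends of
$\beta$ and whose closed $\eps$-neighborhood contains $\beta$. It is a line by lemma \ref{foli}(b).
The same proof gives the last assertion.
\end{pf}

\begin{theorem}[Expansive metrics]\label{charII}
A smooth metric on a closed orientable surface of genus at least two has property (II) if and only if its geodesic flow is
expansive.
\end{theorem}
\begin{pf}
One implication is theorem \ref{existII}. Suppose that (II) holds, and let $\xi\ne\eta$. Regular lines with both ends in
the open arc to the left of $(\xi,\eta)$ are disjoint from all lines from $\xi$ to $\eta$. Letting their ends tend to $\xi$
and $\eta$, we see that there is a leftmost line $a$ from $\xi$ to $\eta$, and that $a\in\mathcal C$. Similarly there is a
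rightmost line $b\in\mathcal C$. We first show that $a=b$ under the following assumption.
\begin{itemize}
\item[$(\ast)$] No line in the closure of $\Gamma a\cup\Gamma b$ is crossed by a line which shares an end with it.
\end{itemize}

Take regular lines $\ell_j$ from $\xi_j$ in the left arc to $\eta_j$ in the right arc, with $\xi_j\to\xi$ and $\eta_j\to\eta$.
They cross $a$ and $b$ from left to right, and the angles tend to zero. To see this, move the crossing point with $a$ (or $b$)
into a compact set by an element of $\Gamma$, and pass to a limit of both lines. The cross-ratio
\[ \frac{|\xi-\xi_j|\,|\eta-\eta_j|}{|\xi-\eta|\,|\xi_j-\eta_j|} \]
is $\Gamma$-invariant and tends to zero. So the limit lines have the same backward end or the same forward end. They also have
a common point, and by $(\ast)$ they coincide as oriented lines.

Suppose that $a\ne b$, and fix $x$ strictly between them. Let $\eps<d(x,a\cup b)$ be so small that the closed
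$\eps$-neighborhood of every line is a tubular neighborhood. For large $j$ apply lemma \ref{recon} to the curve $\beta$ which
follows first $a$ and then $\ell_j$. We obtain a line from $\xi$ to $\eta_j$, and by $(\ast)$ it lies to the right of $b$.
So $x$ lies to the left of its $\eps$-neighborhood, and hence to the left of $\beta$. The region to the right of $\beta$
consists of the points which are to the right of both $a$ and $\ell_j$. Therefore $x$ is to the left of $\ell_j$.
Now apply lemma \ref{recon} to the curve which follows first $\ell_j$ and then $b$. The resulting line from $\xi_j$ to $\eta$
lies to the left of $a$, and in the same way we find that $x$ is to the right of $\ell_j$. This contradiction shows that $a=b$.

If $\xi,\eta$ are the fixed points of some $\gamma\in\Gamma\setminus\{e\}$, then $a$ and $b$ are $\gamma$-invariant. Their
translates form a closed set, and $(\ast)$ holds by theorem \ref{morse}(b). So every such $\gamma$ has exactly one invariant line.
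By theorem \ref{morse}(b) again, any two rays to a periodic point are asymptotic, and therefore cannot cross. Together with
theorem \ref{schroeder}(a), this shows that lines with a common end never cross. Thus $(\ast)$ always holds, and any two
points of $\partial\tM$ are joined by exactly one line.

It also follows that the line in lemma \ref{foli}(a) is unique for every $\zeta$. Hence $\zeta\mapsto V_\zeta(x)$ is a continuous
injection of the circle $\partial\tM$ into the circle of unit vectors at $x$, and so it is onto. Consequently all geodesics of
$\tM$ are lines. Finally, if two orbits are $\delta$-close for all times and $\delta$ is small, then they lift to lines with the
same ends. These lines coincide, up to a shift of time by at most $\delta$. So the flow is expansive.
\end{pf}

\begin{theorem}[Anosov metrics]\label{charI}
A smooth metric on a closed orientable surface of genus at least two has property (I) if and only if its geodesic flow is
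Anosov. Moreover, (I) with the constant $C_*$ implies $\Delta\ge1/C_*$.
\end{theorem}
\begin{pf}
One implication is theorem \ref{existI}. Suppose that (I) holds. Then so does (II), and by the previous proof all geodesics of
$\tM$ are lines. In particular there are no conjugate points. By theorem \ref{known}(b) it suffices to prove
$\Delta(v)\ge1/C_*$ for $v\in\tX$. Since $\Delta$ is upper semi-continuous, we may assume that the backward end $\xi$ of $c_v$
is not periodic.

Put $x=c_v(0)$. Let $\kappa>\Delta(v)$, and fix $\tau$ such that $S_\tau(v)+S_\tau(-v)<\kappa$. Let $w$ be a unit vector at $x$
which forms a small angle $\phi>0$ with $v$ and has a non-periodic forward end $\eta$. Put $F=b_\xi+b_\eta$. Suppose that $u,u'$
are unit vectors near $v$ at a point $y$, such that $c_u$ has the backward end $\xi$ and $c_{u'}$ has the forward end $\eta$.
Then for small $p\in T_y\tM$,
\begin{eqnarray}\label{upper}
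   F(\exp_yp)-F(y)&\le&d(\exp_yp,c_u(-\tau))+d(\exp_yp,c_{u'}(\tau))-2\tau\nonumber\\
   &\le&\langle u-u',p\rangle+\frac\kappa2\,|p|^2,
\end{eqnarray}
because the Hessian of the sum of the two distance functions is less than $\kappa$ near $x$. The choice $y=x$, $u=v$, $u'=w$
and $p=(w-v)/\kappa$ gives
\[ F(x)-\min F\ge\frac{|v-w|^2}{2\kappa}. \]
By lemma \ref{recon}, the line from $\xi$ to $\eta$ contains a point $y$ with $d(x,y)\le C_*\phi$. Its tangent vector
$-V_\xi(y)$ tends to $v$ as $\phi\to0$, and $F(y)=\min F$ by lemma \ref{minF}. Using this vector for both $u$ and $u'$ in
(\ref{upper}), we get
\[ F(x)-\min F\le\frac\kappa2\,C_*^2\phi^2. \]
Since $|v-w|/\phi\to1$ as $\phi\to0$, it follows that $\kappa C_*\ge1$. As $\kappa>\Delta(v)$ was arbitrary, the proof is complete.
\end{pf}

\begin{remark}\rm
(a) Properties (I) and (II) are not equivalent. If $K\le0$ vanishes exactly along one closed geodesic, then there are no flat
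strips, so the flow is expansive. It is not Anosov, since $\Delta=0$ along that geodesic.
\smallskip

\noindent
(b) The restrictions on genus and dimension are needed. On the round sphere and on a flat torus there are no crossings, so (I)
holds vacuously. The same is true for generic metrics in dimension at least three, whose closed geodesics are all simple \cite{Ra}.
\smallskip

\noindent
(c) In the converse implications the inequality $T'<T$ enters only through lemma \ref{nogap}. We do not determine which metrics
satisfy (I) or (II) when this inequality is deleted from them.
{\hfill$\diamondsuit$}
\end{remark}

\end{document}
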